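# Simultaneous uniformization fails for a polynomial in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glutsyuk proved that there exist a nonuniformizable Stein skew cylinder and a nonuniformizable family of algebraic curves on some affine or projective surface. We derive both theorems from one explicit formula. Nonuniformizability follows from Rouché's theorem, the Schwarz lemma and the area theorem. The surface is $\mathbb C^2$ or $\mathbb P^2$, which answers a question of Glutsyuk.

## 1. Introduction

### Definitions

A *skew cylinder* over a disc $D\subset\mathbb C$ is a complex surface $M$ with a holomorphic submersion $p:M\to D$ that has connected, simply connected fibres and a holomorphic section. It is *Stein* if $M$ is Stein. It is *uniformizable* if there is a biholomorphism of $M$ onto a domain in $\overline{\mathbb C}\times D$ that commutes with the projections to $D$. The first component of such a biholomorphism is a holomorphic map $f:M\to\overline{\mathbb C}$ that is injective on each fibre.

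Let $P$ be an entire function on $\mathbb C^2$, and let $i:D\to\mathbb C^2$ be holomorphic with $P\circ i=\mathrm{id}$. Then $i(D)$ is automatically transversal to the level curves of $P$. The *leaf* $L_z$ is the connected component of $\{P=z,\ dP\ne0\}$ through $i(z)$. The *universal covering manifold* is the union of the universal coverings of these leaves:
$$M=\bigsqcup_{z\in D}\widetilde L_z .$$
Its points are the homotopy classes $[\gamma]$ of paths in $L_z$ starting at $i(z)$. We write $\pi:M\to\mathbb C^2$ for the endpoint map and put $p=P\circ\pi$. The constant paths form a section.

The natural complex structure on $M$ is defined as follows. Covering $\gamma$ by flow boxes, one deforms it continuously into leafwise paths $\gamma_y$ from $i(P(y))$ to $y$, for $y$ near the endpoint of $\gamma$. The maps $y\mapsto[\gamma_y]$ are local inverses of $\pi$, and they are the charts of $M$. Two of them that agree at a point agree near it, because homotopies deform in the same way. This construction is due to Ilyashenko [I1, I2] and applies to general foliations by curves.

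### Previous results

Bers' theorem [Be] gives uniformizability for families of compact curves without singular fibres. Ilyashenko asked whether it holds for foliations of Stein manifolds, and conjectured that every Stein skew cylinder is uniformizable. Glutsyuk [G1] answered both in the negative. He constructed:

* a nonuniformizable Stein skew cylinder [G1, Theorem 2];
* a smooth algebraic surface $S$ in $\mathbb C^5$ or $\mathbb P^5$, a polynomial $P$, and a section of $P|_S$ over the unit disc, whose universal covering manifold is nonuniformizable [G1, Theorem 1].

His proof has three stages.

1. The Stein example is the universal covering of a pseudoconvex domain of Berndtsson and Ransford [BR], which has two convergent sequences of parabolic fibres.
2. An exhaustion by relatively compact subcylinders (see [S1]) and a normal families argument give a nonuniformizable relatively compact piece.
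3. A lemma of Ilyashenko makes this piece algebraic. It uses the embedding theorem for Stein manifolds, a complete intersection theorem, Cartan's Theorem B and polynomial approximation.

I know of no simpler proof in the literature. The resulting surface is not explicit, and Glutsyuk asked whether one can take $S=\mathbb C^2$ or $\mathbb P^2$ [G1, Question 1]. He later obtained locally nonuniformizable examples on suitable surfaces [G2]; that refinement is not considered here. The problem for generic foliations of $\mathbb C^2$ is listed as open in [S2].

### What is new

**Theorem A.** *There is a polynomial $P$ on $\mathbb C^2$, with a linear section $i$ over the unit disc, whose universal covering manifold is not uniformizable. The same holds when the foliation $P=\mathrm{const}$ is extended to $\mathbb P^2$.*

**Theorem B.** *There is a nonuniformizable Stein skew cylinder. It can be taken to be the universal covering manifold of an entire function on $\mathbb C^2$ without critical points.*

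Theorem B contains [G1, Theorem 2]. Theorem A contains [G1, Theorem 1], with $S$ a coordinate plane in $\mathbb C^5$ or $\mathbb P^5$, and it answers [G1, Question 1].

The idea of comparing Schwarzian derivatives on different parabolic leaves is Glutsyuk's. The new point is that two special leaves suffice if the Schwarzian grows sublinearly along the section, and that this can be arranged by a formula. None of the three stages above is needed.

Sections 2–4 contain the proofs. Section 5 adds two complements that the proofs do not use.

## 2. The example

Let $Sg=g'''/g'-\frac32(g''/g')^2$ be the Schwarzian derivative. It is unchanged when $g$ is followed by a Möbius map, and $S(g\circ\varphi)=(Sg\circ\varphi)\,\varphi'^2+S\varphi$. We use the classical Kraus–Nehari bound [N] at the centre of a disc:
$$g \text{ meromorphic and injective on } \{|t|<r\}\quad\Longrightarrow\quad |Sg(0)|\le 6/r^2. \tag{1}$$
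Indeed, after a Möbius map we have $g=1/t+bt+\cdots$. Then $Sg(0)=-6b$, and the area theorem gives $|b|\le r^{-2}$.

Let $E$ be an entire function of one variable such that

* **(E1)** $E(t)=1+O(t^5)$ as $t\to0$;
* **(E2)** $E(1)=0$, and $E$ has no other zero in the disc $|t-1|<e^5$.

On $\mathbb C^2$, with coordinates $(x,t)$, put
$$\boxed{\,P=u+(x-u)(u-1)^2,\qquad\text{where } u=xE(t).\,}$$
Expanding gives the two identities
$$P-x=x^2E\,(E-1)(2-xE), \tag{2}$$
$$P-1=(u-1)\bigl(1+(x-u)(u-1)\bigr). \tag{3}$$
By (2) we have $P(x,0)=x$, so $i(z)=(z,0)$ is a section of $P$.

**Proposition 1.** *For all sufficiently large $R$, the universal covering manifold $M$ of $P$ over the disc $|z|<R$ is not uniformizable.*

*Proof.* Let $R>1$, and suppose that $f:M\to\overline{\mathbb C}$ is holomorphic and injective on each fibre. Since $P_x(x,0)=1$, the functions $z=P$ and $t$ are coordinates on $M$ near the section. The Schwarzian derivative with respect to $t$,
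$$q(z)=S\bigl(f(z,\cdot)\bigr)(0),$$
is holomorphic for $|z|<R$.

Suppose that $L_z$ contains a holomorphic graph $x=x(t)$ over the disc $|t|<r$, with $x(0)=z$. This graph lifts injectively to $\widetilde L_z$, so (1) gives
$$|q(z)|\le 6/r^2. \tag{4}$$

*Step 1: $q(0)=0$.* By (2), $P=0$ and $P_x=1$ on the line $x=0$. So this line lies in $L_0$, and (4) holds at $z=0$ for every $r$.

*Step 2: $|q(1)|>1/4$.* The two factors in (3) have no common zero, and $P_x=E\neq0$ where $u=1$. Hence $L_1$ is the connected curve $xE(t)=1$. In particular $t\ne1$ on $L_1$. Therefore $\log(1-t)$ has a single-valued branch on $\widetilde L_1$ that vanishes at the base point.

By (E2), the formulas
$$t=1-e^s,\qquad x=1/E(t),\qquad |s|<5,$$
map a disc into $L_1$ and send $0$ to $i(1)$. The lift of this map to $\widetilde L_1$ is injective, because $\log(1-t)$ recovers $s$. Thus the germ $f(1,1-e^s)$ extends to an injective meromorphic function on $|s|<5$. By the chain rule, its Schwarzian at $0$ is $q(1)-\frac12$. By (1),
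$$\bigl|q(1)-\tfrac12\bigr|\le\tfrac6{25}<\tfrac14 .$$

*Step 3: $|q(z)|\le CR^{4/5}$ for $|z|<R$, with $C$ independent of $R$.* By (E1) there is a constant $c>0$, independent of $R$, such that
$$|E(t)-1|\le\frac1{50R^2}\qquad\text{for } |t|\le r:=cR^{-2/5}.$$
For such $t$, for $|z|\le R$ and for $|x|=2R$, identity (2) gives
$$|P-x|\le 4R^2\cdot2\cdot\frac1{50R^2}\cdot 6R<R\le|x-z|.$$
By Rouché's theorem, the equation $P(x,t)=z$ has exactly one root in $|x|<2R$, counted with multiplicity. This root is simple, so it depends holomorphically on $t$. It equals $z$ at $t=0$. Its graph therefore lies in $L_z$, and (4) proves the claim with $C=6/c^2$.

*Conclusion.* By Steps 1 and 3 and the Schwarz lemma,
$$|q(1)|\le CR^{4/5}/R=CR^{-1/5}.$$
For large $R$ this contradicts Step 2. ∎

Replacing $P$ by $P/R$ and $i(z)$ by $(Rz,0)$ makes the base the unit disc. It remains to choose $E$. Put
$$h(t)=t+\frac{t^2}2+\frac{t^3}3+\frac{t^4}4=-\log(1-t)+O(t^5).$$

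## 3. Proof of Theorem A

Take $E=(1-t)T_N(t)$, where $T_N$ is the Taylor polynomial of $e^{h}$ at $0$ of degree $N\ge4$. Condition (E1) holds. Condition (E2) holds for large $N$, because $T_N\to e^h$ uniformly on compact sets and $e^h$ has no zeros. Now $P$ is a polynomial, and Proposition 1 proves the affine statement.

In $\mathbb P^2$, the closure of a curve $\{P=z\}$ meets the line at infinity exactly at the zeros of the top-degree homogeneous part of $P$. All the level curves pass through these points, so they are singular points of the extended foliation and belong to no leaf. Hence the leaves through $i(D)$, and the manifold $M$, are the same as in $\mathbb C^2$. ∎

## 4. Proof of Theorem B

Take the Weierstrass primary factor $E=(1-t)e^{h(t)}$. It satisfies (E1) and (E2), and $E'=-t^4e^{h}$.

The function $P$ then has no critical points. Where $x=0$ or $t=0$, identity (2) gives $P_x=1$. Elsewhere $\partial u/\partial t=xE'\neq0$, so $(x,u)$ are local coordinates. In these coordinates $\partial P/\partial x=(u-1)^2$, and $\partial P/\partial u=1$ when $u=1$.

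Theorem B now follows from Proposition 1 and the next lemma. The lemma is an easy case of a theorem of Ilyashenko [I1, I2] (see also [Br, §2.3]). We prove it directly, using two classical facts about Stein manifolds.

* **Behnke–Stein [BS].** Every connected noncompact Riemann surface is Stein.
* **Oka [O]** (see [C, §1] for this formulation). Let $M$ be a connected Hausdorff complex manifold and $\pi:M\to\mathbb C^n$ a local biholomorphism. If every point of $\mathbb C^n$ has a neighbourhood $V$ such that all components of $\pi^{-1}(V)$ are Stein, then $M$ is Stein.

**Lemma 2.** *Let $P$ be an entire function on $\mathbb C^2$ without critical points, with a section over a disc. Then its universal covering manifold $M$ is Hausdorff and Stein.*

*Proof.* *$M$ is Hausdorff.* Suppose that $[\gamma]$ and $[\gamma']$ have no disjoint neighbourhoods. Then they have the same endpoint $a$, and there are points $y$ arbitrarily close to $a$ for which the loop $\lambda_y=\gamma_y\cdot(\gamma'_y)^{-1}$ is contractible in its leaf. We must show that $\lambda_a$ is contractible in its leaf.

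By Sard's theorem, choose a closed ball $B$, with centre $0$ and radius $\rho$, that contains $\lambda_a$ in its interior and whose boundary is transversal to the curve $P=P(a)$. By Ehresmann's theorem, $P|_B$ is a trivial smooth fibration over a small disc around $P(a)$. So it suffices to show that $\lambda_y$ is contractible in $B\cap L_{P(y)}$, for $y$ as above and close to $a$.

The loop $\lambda_y$ lifts to a closed loop in $\widetilde L_{P(y)}$, which is a disc or a plane. The lift lies in the open set $\{\|\pi\|<\rho\}$. Since $\|\pi\|$ is subharmonic on $\widetilde L_{P(y)}$, the maximum principle shows that the components of this set are simply connected. Contracting the lift there and projecting by $\pi$ gives the required contraction.

*$M$ is Stein.* The manifold $M$ is connected, since it has connected fibres and a section. Every point of $\mathbb C^2$ has a neighbourhood $V\cong U\times W$ with coordinates $(P,w)$, where $U$ and $W$ are discs and $0\in W$. Put $\Sigma=\pi^{-1}(U\times\{0\})$. Each component of $\Sigma$ is a Riemann surface. It is noncompact, because $p$ maps it locally biholomorphically to $\mathbb C$.

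Prolonging a path that ends at $(z,0)$ by the segment from $(z,0)$ to $(z,w)$ defines a map
$$\Sigma\times W\longrightarrow\pi^{-1}(V).$$
This map is bijective, with inverse given by the reversed segment. It is the identity in the local coordinates $(z,w)$, so it is a biholomorphism. By Behnke–Stein, the components of $\pi^{-1}(V)$ are Stein. By Oka's theorem, $M$ is Stein. ∎

This completes the proofs of Theorems A and B.

## 5. Two complements

In this section $E=(1-t)T_N$ is as in Section 3, and $P$ is the corresponding polynomial before rescaling.

### Stability under perturbation

**Proposition 3.** *Fix $R$ large and $d\ge\deg P$. For every polynomial vector field on $\mathbb C^2$ of degree at most $d$ that is sufficiently close to $P_x\partial_t-P_t\partial_x$, the universal covering manifold of the leaves through the disc $\{|x|<R,\ t=0\}$ is not uniformizable.*

Thus simultaneous uniformization over this disc fails on a nonempty open set of polynomial vector fields in every large degree.

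*Proof.* Choose $R$ with $2CR^{-1/5}<1/20$. The proof of Proposition 1 provides solutions of $dx/dt=-P_t/P_x$, $x(0)=z$, over the following compact sets:

* $|t|\le 11$, for $z=0$;
* $t=1-e^s$ with $|s|\le5$, for $z=1$;
* $|t|\le r$, for $|z|\le R$.

Along all of them $P_x\ne0$, so they persist, with a uniformly small change, under small perturbations of the field.

Suppose the perturbed covering manifold is uniformizable. Define $q$ as before, with $z$ labelling the base point $(z,0)$. By (4), $|q(0)|\le 6/121<1/20$ and $|q|\le CR^{4/5}$. The Schwarz lemma applied to $q-q(0)$ gives $|q(1)|<1/10$.

On the other hand, the form $\eta=xE(t)\,dt/(t-1)$ is holomorphic on $\mathbb C^2$ and equals $ds$ on the unperturbed $s$-disc. On the universal covering of the perturbed leaf through $(1,0)$, it has a primitive vanishing at the base point. Along the lifted $s$-disc this primitive is uniformly close to $s$, so it is injective on $|s|<4$. Hence the lift itself is injective there. By (1), $|q(1)-\frac12|\le\frac38$. So $|q(1)|\ge1/8$, a contradiction. ∎

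### Compact fibres

Blow up $\mathbb P^2$ over the line at infinity until $P$ and $t$ become holomorphic maps $Y\to\mathbb P^1$. Then $P$ is a fibration by compact curves, with singular fibres. The leaves may gain finitely many points at infinity.

**Proposition 4.** *If $N$ is odd, Proposition 1 also holds for the leaves of $P:Y\to\mathbb P^1$.*

*Proof.* Only the injectivity of the lift in Step 2 needs a new argument. Let $\widehat L_1\supset L_1$ be the new leaf. The function $t$ is injective on the dense subset $L_1$, so it embeds $\widehat L_1$ in $\mathbb P^1$.

We claim that $t(\widehat L_1)$ omits every zero $t_0$ of $E$ of odd order. Suppose instead that $t(a)=t_0$ with $a\in\widehat L_1$. Since $a$ is a regular point of the foliation and $dP\ne0$ on $L_1$, the functions $z=P$ and $t$ are coordinates near $a$. The definition of $P$ gives
$$(1-E)\,u\,(u-1)^2=E\,(z-u).$$
Near $a$ this is a cubic equation for $u$ with nonvanishing leading coefficient. So the meromorphic function $u$ is bounded, hence holomorphic, near $a$. We have $u(a)=1$, and the equation then forces $u=1$ along $t=t_0$. For fixed $z\ne1$ near $1$, the right side vanishes at $t_0$ to odd order and the left side to even order. This contradiction proves the claim.

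The Taylor coefficients of $e^h$ are positive, so $E$ has even degree $N+1$. Besides its simple zero at $1$, it therefore has another zero $t_1$ of odd order, and $|t_1-1|\ge e^5$ by (E2). The fundamental group of $\{0<|t-1|<e^5\}$ injects into that of $\mathbb P^1\setminus\{1,t_1\}$, and hence into that of $\widehat L_1$. So the lift in Step 2 is injective. ∎
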